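\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\al}{{\alpha}}
\newcommand{\ga}{{\gamma}}
\newcommand{\Ga}{{\Gamma}}
\newcommand{\ep}{{\epsilon}}
\newcommand{\Om}{{\Omega}}
\newcommand{\p}{{\partial}}
\newcommand{\vp}{{\varphi}}
\newcommand{\hvp}{{\hat\varphi}}
\newcommand{\llb}{{[\![}}
\newcommand{\rrb}{{]\!]}}
\newcommand{\lw}{{\{\!\{}}
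\newcommand{\rw}{{\}\!\}}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Nash points in quasianalytic classes]{Regular points and Nash points in quasianalytic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paw{\l}ucki proved that the points at which a subanalytic set is not Nash, or not semianalytic, form a subanalytic set. We settle the corresponding questions for quasianalytic classes. The formal version is true in every such class. The points where a mapping is not regular in the sense of Gabrielov form a closed set, locally described by polynomial conditions on finitely many derivatives. The points where a sub-quasianalytic set is not formally Nash form a sub-quasianalytic set of codimension at least two. The literal version is false in every quasianalytic Denjoy-Carleman class other than the analytic class: the exceptional locus of a surface can be a copy of any compact subset of the line.
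\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this article is the set of points at which the image of a quasianalytic mapping has fewer equations than its dimension would suggest. Let $\vp:U\to\IR^n$ be a mapping of a quasianalytic class $\cQ$ (see Section \ref{sec:quasian}), where $U\subset\IR^m$ is open and connected. Its \emph{generic rank} $r$ is the maximum rank of its Jacobian matrix. Given $a\in U$, write $\hvp_a(u)$ for the Taylor series of $\vp(a+u)-\vp(a)$. The \emph{formal rank} of $\vp$ at $a$ is the Krull dimension
\[
\rho_a(\vp):=\dim \IR\llb v_1,\ldots,v_n\rrb\big/\{H: H\circ\hvp_a=0\}.
\]
One always has $\rho_a(\vp)\geq r$, and $\vp$ is called \emph{regular} at $a$ if equality holds. Osgood's mapping $(x_1,\,x_1x_2,\,x_1e^{x_2})$, for example, fails to be regular exactly where $x_1=0$.

For analytic mappings, Gabrielov \cite{Gab} proved that the formal relations at a regular point are generated by convergent ones. Paw{\l}ucki showed that the non-regular points form an analytic set \cite{P92}. He also showed that the non-Nash points and the non-semianalytic points of a subanalytic set form subanalytic sets \cite{P90}, answering a question of Hironaka and {\L}ojasiewicz. Belotto da Silva, Curmi and Rond \cite{BCR1}, \cite{BCR2} have given new proofs, based on a rank theorem for Eisenstein power series.

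We ask what remains of Paw{\l}ucki's theorems in a quasianalytic class. The principal examples are of two kinds:

\smallskip\noindent
(1)\, the quasianalytic Denjoy-Carleman classes $\cQ_M$ (\S\ref{subsec:DC});

\smallskip\noindent
(2)\, the $\cC^\infty$ functions that are locally definable in a polynomially bounded $o$-minimal structure \cite{Mil}.

\smallskip
Resolution of singularities is available in these classes \cite{BM04}, but several other tools of the analytic theory are not. Weierstrass preparation fails \cite{PR}, the local rings need not be Noetherian \cite{BK}, and Gabrielov's theorem itself is false \cite{BCR1}. In particular, a formal relation at one point need not come from any relation of class $\cQ$ nearby, so it is not clear even that regularity is an open condition. As far as we know, the question has remained unanswered. The three theorems below are proved in Sections \ref{sec:reg}, \ref{sec:nash} and \ref{sec:example}, respectively.

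\begin{theorem}\label{thm:reg}
Let $\cQ$ be any quasianalytic class. Let $\vp:U\to\IR^n$ be a $\cQ$-mapping, where $U\subset \IR^m$ is open and connected, and let $Z$ be the set of points at which $\vp$ is not regular.
\begin{enumerate}
\item For every compact $K\subset U$, the set $Z\cap K$ is a finite union of sets
\[
\{a\in K:\ g(a)=0,\ h(a)\neq0\},
\]
where $g$ and $h$ are real polynomials in the components of $\vp$ and finitely many of their partial derivatives.
\item $Z$ is closed and nowhere dense.
\item If $\ga:(-1,1)\to U$ is an arc of class $\cQ$, then $\ga^{-1}(Z)$ is either discrete or the whole interval.
\end{enumerate}
\end{theorem}

Thus, for a given $\vp$, a jet of fixed finite order decides regularity at the points of a compact set. The polynomials must depend on $\vp$, because a polynomial mapping is regular everywhere. We do not know of an earlier statement of (1) even for analytic mappings. It shows that $Z$ is locally definable in every expansion of the real field in which $\vp$ is locally definable. On the other hand, we do not prove that $Z$ is locally the zero set of a function of class $\cQ$; see Remarks \ref{rem:final}(3).

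A compact set $X\subset\IR^n$ will be called \emph{sub-quasianalytic} if it is the image of a compact $\cQ$-manifold (whose components may have different dimensions) by a $\cQ$-mapping. By \cite{RSW} and resolution of singularities, these are the compact sets definable in the $o$-minimal structure generated by the restricted functions of class $\cQ$. Suppose that $X$ has pure dimension $r$, and let $b\in X$. We say that $X$ is \emph{Nash} at $b$ if, near $b$, it lies in an $r$-dimensional zero set of functions of class $\cQ$. It is \emph{semi-quasianalytic} at $b$ if, near $b$, it is given by a finite Boolean combination of sign conditions on such functions.

Following \cite{BM98}, let $\cR_b(X)$ be the ideal of Taylor series at $b$ of the $\cC^\infty$ functions $g$ such that $g(y)=O(|y-b|^k)$ on $X$, for every $k$. We say that $X$ is \emph{formally Nash} at $b$ if $\IR\llb y-b\rrb/\cR_b(X)$ has dimension $r$. In the analytic class, ``Nash'' and ``formally Nash'' are equivalent, by Gabrielov's theorem. So Paw{\l}ucki's theorem on Nash points has two possible extensions. The formal one is always true.

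\begin{theorem}\label{thm:nash}
Let $\cQ$ be any quasianalytic class, and let $X$ be a compact sub-quasianalytic set of pure dimension $r$. Then the points at which $X$ is not formally Nash form a compact sub-quasianalytic set of dimension at most $r-2$ (empty if $r\leq1$).
\end{theorem}

Among quasianalytic Denjoy-Carleman classes, the literal extension holds only for the analytic class.

\begin{theorem}\label{thm:example}
Let $\cQ_M$ be a quasianalytic Denjoy-Carleman class other than the analytic class, and let $E\subset[-1,1]$ be a nonempty compact set. Then there is a compact sub-quasianalytic set $X\subset\IR^3$ of pure dimension $2$, formally Nash at every point, such that the following conditions on $b=(x,s,y)\in X$ are equivalent:
\begin{enumerate}
\item $X$ is not Nash at $b$;
\item $X$ is not semi-quasianalytic at $b$;
\item $x=0$ and $s\in E$.
\end{enumerate}
The set of these points is homeomorphic to $E$. In particular, it is not sub-quasianalytic if $E$ has infinitely many components.
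\end{theorem}

Nowak \cite{Now} had found a quasianalytic structure containing a definable curve that is not semi-quasianalytic. For a curve, however, the exceptional set is finite.

As in \cite{BCR2}, we regard the Taylor expansions of $\vp$ along a subvariety as a single formal mapping with coefficients in a ring of functions. Two steps then connect the points of the subvariety. First, regularity at one point implies regularity over the fraction field of this ring. This is a quasianalytic continuation property, in the sense of \cite[Section 4]{BBB}, and it is proved by translating the formal relations (Lemma \ref{lem:transl}). Second, regularity over the fraction field implies regularity off a hypersurface. In \cite{BCR2}, the coefficients for this step come from the factorial ring of analytic functions on a polydisc. We show that it works over an arbitrary integral domain containing $\IQ$ (Theorem \ref{thm:spec}), using the rank theorem of \cite{BCR1}. This lets us take the ring generated by the derivatives of $\vp$.

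\section{Quasianalytic classes}\label{sec:quasian}

We work with the axioms of \cite{BM04}.

\begin{definition}\label{def:quasian}
A \emph{quasianalytic class} $\cQ$ consists of a sheaf of $\IR$-algebras of $\cC^\infty$ functions on each $\IR^m$, containing the polynomials and stable under composition, such that:
\begin{enumerate}
\item a function of class $\cQ$ that vanishes on a hyperplane $x_i=c$ is divisible by $x_i-c$ within the class;
\item the inverse function theorem holds within the class;
\item a germ of class $\cQ$ whose Taylor series is zero is itself zero.
\end{enumerate}
\end{definition}

Such a class is stable under differentiation. By (3), a function of class $\cQ$ on a connected $\cQ$-manifold vanishes identically as soon as it is flat at one point.

\subsection{Denjoy-Carleman classes}\label{subsec:DC}
Let $M=(M_j)$ be a logarithmically convex sequence of positive numbers, with $M_0=1$. The class $\cQ_M$ consists of the $\cC^\infty$ functions that satisfy estimates $|\p^\al f|\leq AB^{|\al|}\al!\,M_{|\al|}$ on compact sets. It satisfies Definition \ref{def:quasian} when
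\[
\sup_{j\geq1}\left(\frac{M_{j+1}}{M_j}\right)^{1/j}<\infty
\qquad\text{and}\qquad
\sum_j\frac{M_j}{(j+1)M_{j+1}}=\infty;
\]
see \cite{BM04}. It contains the analytic class, and is strictly larger exactly when $M_j^{1/j}\to\infty$.

\subsection{Consequences of resolution of singularities}\label{subsec:res}
Let $K$ be a compact subset of a connected open set $U\subset\IR^m$. We will use the following facts.

\smallskip\noindent
(R1)\, \emph{Topological Noetherianity} \cite[Thm.\,6.1]{BM04}. A decreasing sequence of sets $K\cap\{g=0\}$, $g\in\cQ(U)$, is stationary.

\smallskip\noindent
(R2)\, \emph{{\L}ojasiewicz's inequality} \cite[Thm.\,6.3]{BM04}. If $g\in\cQ(U)$ has a zero, then $|g(x)|\geq c\,\dist(x,g^{-1}(0))^\lambda$ on $K$, for some $c,\lambda>0$.

\smallskip\noindent
(R3)\, \emph{Parametrization.} Let $S\subset U$ be given by a finite Boolean combination of sign conditions on elements of $\cQ(U)$. Then there are finitely many $\cQ$-mappings $\pi_i$, from neighbourhoods of cubes $[0,1]^{d_i}$ to $U$, such that
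\[
S\cap K\ \subset\ \bigcup_i\pi_i\big((0,1)^{d_i}\big)\ \subset\ S.
\]
If one of the conditions imposed on all of $S$ is a nontrivial equation, we can take every $d_i<m$.

\smallskip
To obtain (R3), transform the functions involved to normal crossings by a proper surjective $\cQ$-mapping over a neighbourhood of $K$ \cite[Section 5]{BM04}. Finitely many coordinate boxes cover the inverse image of $K$, and in each of them the inverse image of $S$ is a union of quadrants.

It follows from (R3) that only finitely many components of $S$ meet $K$. It also follows that every point of $U$ in the closure of $S$ is $\ga(0)$, for some $\cQ$-arc $\ga$ with $\ga(t)\in S$ for small $t>0$ (\emph{curve selection}).

The dimension of a set will mean its Hausdorff dimension. By Sard's theorem, the image of a $\cC^\infty$ mapping has dimension equal to the maximum rank of the mapping.

\section{Formal rank}\label{sec:formal}

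Let $k$ be a field of characteristic zero. A \emph{formal mapping} over $k$ is a tuple $\vp=(\vp_1,\ldots,\vp_n)$ of series in $k\llb u_1,\ldots,u_m\rrb$ without constant term. Write $r(\vp)$ for the rank of its Jacobian matrix, and set
\[
I(\vp):=\{H\in k\llb v\rrb: H\circ\vp=0\},\qquad \rho(\vp):=\dim k\llb v\rrb/I(\vp),
\]
where $v=(v_1,\ldots,v_n)$. The ideal $I(\vp)$ is prime. We call $\vp$ \emph{regular} if $\rho(\vp)=r(\vp)$. The first two lemmas are forms of Noether normalization and of the Jacobian criterion.

\begin{lemma}\label{lem:noether}
We have $\rho(\vp)\leq d$ if and only if there are linear forms $\ell_1,\ldots,\ell_d$ in $v$ with rational coefficients, an integer $e\geq1$, and $b_{ij}\in k\llb v\rrb$, such that
\begin{equation}\label{eq:noether}
\Big(v_j^e-\sum_{i=1}^d b_{ij}\ell_i\Big)\circ\vp=0,\qquad j=1,\ldots,n.
\end{equation}
Moreover, $\rho(\vp)$ does not change under extension of the field $k$.
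\end{lemma}

\begin{proof}
Let $B$ be a Noetherian local $\IQ$-algebra whose maximal ideal is generated by $v_1,\ldots,v_n$. If $\dim B>0$, the rational linear forms lying in a given minimal prime make up a proper subspace. So some rational form $\ell$ lies in no minimal prime, and $\dim B/(\ell)<\dim B$. By induction, if $\dim B\leq d$, then there are $d$ rational forms modulo which all $v_j$ are nilpotent. The converse is Krull's dimension theorem. Taking $B=k\llb v\rrb/I(\vp)$, we get the first assertion.

Let $L\supset k$ be a field. A solution of \eqref{eq:noether} over $k$ is a solution over $L$. Conversely, given a solution over $L$, apply a $k$-linear projection $L\to k$ to the coefficients of the $b_{ij}$. The result is again a solution, because each coefficient of \eqref{eq:noether} is a linear equation over $k$ in finitely many coefficients of the $b_{ij}$.
\end{proof}

\begin{lemma}\label{lem:jac}
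The number $n-\rho(\vp)$ is the largest rank of a matrix $\big((\p H_i/\p v_j)\circ\vp\big)$, where the $H_i\in I(\vp)$. In particular, $r(\vp)\leq\rho(\vp)$.
\end{lemma}

\begin{proof}
Write $I=I(\vp)$ and $\rho=\rho(\vp)$. The localization $k\llb v\rrb_I$ is a regular local ring of dimension $n-\rho$, and the $\p/\p v_j$ induce linear forms on its cotangent space. So the rank is at most $n-\rho$.

By Lemma \ref{lem:noether}, after a linear change of variables, $k\llb v\rrb/I$ is a finite module over $k\llb v'\rrb$, where $v'=(v_1,\ldots,v_\rho)$. Comparing dimensions, we see that $I\cap k\llb v'\rrb=0$. For each $j>\rho$, let $H_j$ be a nonzero element of $I\cap k\llb v'\rrb[v_j]$ of least degree in $v_j$. Then $\p H_j/\p v_j\notin I$, so these series give a matrix of rank $n-\rho$. Its rows annihilate the Jacobian matrix of $\vp$, by the chain rule. Hence $r(\vp)\leq\rho$.
\end{proof}

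Now let $x=(x_1,\ldots,x_m)$, let $\fq$ be a prime ideal of $k\llb x\rrb$, and put $C:=k\llb x\rrb/\fq$. Define the \emph{translate}
\[
\vp^{\fq}(u):=\vp(x+u)-\vp(x) \mod \fq .
\]
Its components lie in $C\llb u\rrb$, and we consider it as a formal mapping over $\Frac C$.

\begin{lemma}\label{lem:transl}
We have $r(\vp^\fq)=r(\vp)$ and $\rho(\vp^\fq)\leq\rho(\vp)$. In particular, if $\vp$ is regular, then so is $\vp^\fq$.
\end{lemma}

\begin{proof}
Define $\tau:k\llb u\rrb\to C\llb u\rrb$ by $\tau(g):=g(x+u) \bmod \fq$. This homomorphism commutes with differentiation. It is injective, since we recover $g$ by setting $x=0$. Hence it preserves the ranks of matrices, and $r(\vp^\fq)=r(\vp)$.

Given $H\in k\llb v\rrb$, set $\widetilde H(v):=H(\vp(x)+v)\bmod\fq$, an element of $C\llb v\rrb$. Then
\[
\widetilde H\circ\vp^\fq=\tau(H\circ\vp),\qquad
\frac{\p \widetilde H}{\p v_j}\circ\vp^\fq=\tau\Big(\frac{\p H}{\p v_j}\circ\vp\Big).
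\]
So a family of relations for $\vp$ gives a family of relations for $\vp^\fq$ whose matrix, as in Lemma \ref{lem:jac}, has the same rank.
\end{proof}

\begin{lemma}\label{lem:restr}
Write $u=(u',u'')$, where $u'$ consists of $r=r(\vp)$ variables, and let $J:=\det \p(\vp_1,\ldots,\vp_r)/\p u'$. If $J(u',0)\neq0$, then $I(\vp)=I(\vp(u',0))$.
\end{lemma}

\begin{proof}
One inclusion is clear. Let $H\in I(\vp(u',0))$ and $h:=H\circ\vp$, so that $h\in(u'')$. The Jacobian matrix of $(\vp_1,\ldots,\vp_r,h)$ has rank $r$. Therefore each $J\cdot\p h/\p u''_j$ is a linear combination of the $\p h/\p u'_i$ over $k\llb u\rrb$. Suppose that $h$ has finite order $e\geq1$ with respect to the ideal $(u'')$. These combinations then have order at least $e$, whereas $J\cdot\p h/\p u''_j$ has order $e-1$ for some $j$. So $h=0$.
\end{proof}

\section{Specialization of regular mappings}\label{sec:spec}

\begin{theorem}\label{thm:spec}
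Let $A$ be an integral domain containing $\IQ$. Let $\vp\in A\llb u\rrb^n$ be a regular formal mapping over $\Frac A$. Then there is a nonzero $f_0\in A$ such that, for every homomorphism $\pi$ from $A$ to a field, with $\pi(f_0)\neq0$,
\[
\rho(\pi(\vp))\leq r(\vp).
\]
Here $\pi(\vp)$ is obtained by applying $\pi$ to the coefficients of $\vp$.
\end{theorem}

No finiteness or factoriality is assumed of $A$. We first recall the result of \cite{BCR1} on which the proof depends.

\subsection{The rank theorem for temperate families}

\begin{definition}[{\cite[\S2.1]{BCR1}}]\label{def:temperate}
Let $\Om$ be an uncountable algebraically closed field of characteristic zero. Consider a family of $\Om$-algebras $\Om[x]\subset\Om\lw x\rw\subset\Om\llb x\rrb$, one for each tuple of variables $x=(x_1,\ldots,x_n)=(x',x_n)$. It is a \emph{Weierstrass family} if $\Om\lw x,y\rw\cap\Om\llb x\rrb=\Om\lw x\rw$, and if it is stable under permutation of the variables, inversion of series with nonzero constant term, and Weierstrass division. It is \emph{W-temperate} if, in addition:
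\begin{enumerate}
\item If $F\in\Om\llb x\rrb$, $n>1$, and $F(x',x_1x_n)\in\Om\lw x\rw$, then $F\in\Om\lw x\rw$.
\item If $F\in\Om\llb x\rrb\setminus\Om\lw x\rw$, $n>1$, then $F(x',\lambda x_1)\notin\Om\lw x'\rw$ for uncountably many $\lambda\in\Om$.
\item Let $\Ga\in\Om[t,z]$ be irreducible and monic in $z$, and suppose that it splits in $\Om\lw t\rw[z]$. Let $\ga,\ga'$ be two of its roots. Let
\[
P(x_1,x_2,z)=\sum_k x_1^kp_k(x_2,z)\in\Om\llb x_1,x_2\rrb[z],
\]
where the $p_k$ are polynomials with $\deg_{x_2}p_k\leq\al k$, for some fixed $\al$. If $P(x_1,x_2,\ga(x_2))$ belongs to $\Om\lw x_1,x_2\rw$, then so does $P(x_1,x_2,\ga'(x_2))$.
\end{enumerate}
\end{definition}

A Weierstrass family is stable under composition, and each $\Om\lw x\rw$ is a Noetherian local ring with maximal ideal $(x)$ \cite[\S2.3]{BCR1}.

\begin{theorem}[{\cite[Thm.\,1.1]{BCR1}}]\label{thm:BCR}
Let $\vp$ be a regular formal mapping over $\Om$ whose components belong to a W-temperate family. Then $\Om\lw v\rw/\big(I(\vp)\cap\Om\lw v\rw\big)$ has dimension $r(\vp)$.
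\end{theorem}

\subsection{Eisenstein series over an integral domain}
We modify the Eisenstein series of \cite{BCR1}, \cite{BCR2} by adjoining indeterminates and passing to integral closures. Let $T$ be an uncountable set of indeterminates, and let $\Om$ be an algebraic closure of $\Frac A[T]$. For nonzero $f\in A[T]$, let $B_f$ be the integral closure of $A[T][1/f]$ in $\Om$. The rings $B_f$ form a directed family whose union is $\Om$. Set
\[
\Om\lw x\rw:=\bigcup_f B_f\llb x\rrb .
\]

\begin{proposition}\label{prop:eisenstein}
This family is W-temperate.
\end{proposition}

\begin{proof}
Over any ring $B$, a series in $B\llb x\rrb$ with invertible constant term is invertible. Likewise, Weierstrass division by $F$ holds in $B\llb x\rrb$ if $F(0,x_n)$ is a power of $x_n$ times a unit. Every nonzero element of $\Om$ is invertible in some $B_f$, so we have a Weierstrass family. Condition (1) of Definition \ref{def:temperate} holds because the substitution only rearranges the coefficients.

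\smallskip
\emph{Condition (2).} The coefficients of $F$ are algebraic over $\Frac A[T_0]$, for some countable $T_0\subset T$. Let $t\in T\setminus T_0$, and suppose that $F(x',tx_1)\in B_f\llb x'\rrb$. It suffices to deduce that $F\in\Om\lw x\rw$.

Put $A':=A[T\setminus\{t\}]$, and let $\Om'\subset\Om$ be the algebraic closure of $\Frac A'$. Then $t$ is transcendental over $\Om'$. Each coefficient of $F(x',tx_1)$ is a polynomial $c(t)\in\Om'[t]$, and every coefficient of $F$ occurs as a coefficient of one of these polynomials. Choose a nonzero coefficient $f'\in A'$ of $f\in A'[t]$.

Let $\nu$ be any valuation of $\Om'$ that is nonnegative on $A'[1/f']$. Extend it to $\Om'(t)$ by $\nu(\sum a_jt^j):=\min\nu(a_j)$. Then $\nu(f)=0$, so $\nu$ is nonnegative on $A[T][1/f]$. Each $c(t)$ is integral over this ring, and thus $\nu(c(t))\geq0$. Hence $\nu$ is nonnegative on the coefficients of $F$. Since $\nu$ was arbitrary, these coefficients are integral over $A'[1/f']$, and $F\in B_{f'}\llb x\rrb$.

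\smallskip
\emph{Condition (3).} Choose $B=B_f$ containing the coefficients of $\Ga$, $\ga$, $\ga'$ and $P(x_1,x_2,\ga(x_2))$. By the Bertini-Noether theorem \cite[\S9.4]{FJ}, an absolutely irreducible polynomial over a domain remains so under every specialization that does not annihilate a certain nonzero element. After enlarging $B$, we can therefore assume that $\Ga$ is irreducible modulo every maximal ideal of $B$.

Let $d:=\deg_z\Ga$. Replacing $p_k$ by its remainder modulo $\Ga$ changes neither $p_k(t,\ga(t))$ nor $p_k(t,\ga'(t))$, so we can assume that $\deg_zp_k<d$. Fix $k$, and choose $D\geq\deg_tp_k$. Consider the linear map
\[
p(t,z)\mapsto p(t,\ga(t)),\qquad \deg_tp\leq D,\quad \deg_zp<d.
\]
In terms of coefficients, it is given by a matrix $\Lambda$ with entries in $B$ and with finitely many columns. Let $\kappa$ be the residue field of a maximal ideal of $B$. The reduction of $\ga$ has degree $d$ over $\kappa(t)$, so the columns of $\Lambda$ are independent over $\kappa$. It follows that the maximal minors of $\Lambda$ generate the unit ideal of $B$.

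We know that $p_k(t,\ga(t))\in B\llb t\rrb$. By Cramer's rule, the product of any maximal minor with any coefficient of $p_k$ lies in $B$. Therefore $p_k\in B[t,z]$. This holds for all $k$, so $P(x_1,x_2,\ga'(x_2))\in B\llb x_1,x_2\rrb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
By Lemma \ref{lem:noether}, $\vp$ is regular over $\Om$. By Theorem \ref{thm:BCR} and Proposition \ref{prop:eisenstein}, the Noetherian local ring $\Om\lw v\rw/(I(\vp)\cap\Om\lw v\rw)$ has dimension $r(\vp)$. The first paragraph of the proof of Lemma \ref{lem:noether} then gives identities \eqref{eq:noether} with $d=r(\vp)$ and with all $b_{ij}\in B_f\llb v\rrb$, for a single $f$.

Let $f_0\in A$ be a nonzero coefficient of $f\in A[T]$, and let $\pi:A\to k$ satisfy $\pi(f_0)\neq0$. Since $k$ is infinite, $\pi$ extends to $A[T]$ in such a way that $\pi(f)\neq0$. By integrality, it extends further to a homomorphism from $B_f$ to an algebraic closure of $k$. Applying this to \eqref{eq:noether}, we get identities of the same form for $\pi(\vp)$. The conclusion follows from Lemma \ref{lem:noether}.
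\end{proof}

\section{Non-regular points of a quasianalytic mapping}\label{sec:reg}

We keep the notation of Theorem \ref{thm:reg}, and let $r$ be the generic rank of $\vp$. By quasianalyticity, $r(\hvp_a)=r$ for every $a\in U$.

Let $\cA\subset\cQ(U)$ be the $\IR$-algebra generated by the components of $\vp$ and all their partial derivatives. For $Y\subset U$, let $\fp(Y)$ be the ideal of elements of $\cA$ that vanish on $Y$. Given a prime ideal $\fp$ of $\cA$ whose zero set $V(\fp)\subset U$ is nonempty, define
\[
\vp_\fp(u):=\sum_{\al\neq0}\big(\p^\al\vp\bmod\fp\big)\frac{u^\al}{\al!},
\]
a formal mapping over $\Frac(\cA/\fp)$.

\begin{proposition}\label{prop:generic}
We have $r(\vp_\fp)=r$. Moreover:
\begin{enumerate}
\item If $\vp_\fp$ is regular, then there exists $f\in\cA\setminus\fp$ such that $Z\cap V(\fp)\subset\{f=0\}$.
\item Suppose that $\vp$ is regular at $a$, and that $\fp$ is the inverse image of a prime ideal $\fq$ by the Taylor homomorphism $\cA\to\IR\llb x\rrb$ at $a$. Then $\vp_\fp$ is regular.
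\end{enumerate}
\end{proposition}

\begin{proof}
The homomorphism $h\mapsto\sum_\al(\p^\al h\bmod\fp)u^\al/\al!$ takes the Jacobian matrix of $\vp$ to that of $\vp_\fp$. It is injective, since an element of its kernel is flat at the points of $V(\fp)$. So $r(\vp_\fp)=r$.

Evaluation at $b\in V(\fp)$ is a homomorphism $\cA/\fp\to\IR$ that takes $\vp_\fp$ to $\hvp_b$. Hence (1) follows from Theorem \ref{thm:spec}. In (2), the inclusion $\cA/\fp\subset\IR\llb x\rrb/\fq$ identifies $\vp_\fp$ with the translate $(\hvp_a)^\fq$. So (2) follows from Lemmas \ref{lem:transl} and \ref{lem:noether}.
\end{proof}

Fix a compact set $K\subset U$. By (R1), the sets $K\cap\{g=0\}$, $g\in\cA$, are the closed sets of a Noetherian topology on $K$, which we call the \emph{$\cA$-topology}. We have no flatness property that would provide the ideal $\fq$ of Proposition \ref{prop:generic}(2) at every point. The next lemma provides it at a general point. Its proof uses a Jacobian argument familiar from the theory of topologically Noetherian algebras \cite{Tou}.

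\begin{lemma}\label{lem:lift}
Let $Y\subset K$ be closed and irreducible in the $\cA$-topology, and let $\fp:=\fp(Y)$. Then there exists $h\in\cA\setminus\fp$ with the following property. For every $b\in Y$ such that $h(b)\neq0$, the ideal $\fp$ is the inverse image of a prime ideal by the Taylor homomorphism at $b$.
\end{lemma}

\begin{proof}
Choose $g_1,\ldots,g_c\in\fp$, with $c$ as large as possible, such that some minor $\Delta$ of order $c$ of their Jacobian matrix is not in $\fp$. (If $c=0$, take $\Delta=1$.) We can assume that $\Delta$ is the minor in $x_1,\ldots,x_c$. The set
\[
S:=\{a\in U:\ g_1(a)=\cdots=g_c(a)=0,\ \Delta(a)\neq0\}
\]
is a $\cQ$-manifold. The vector fields $D_i$, $c<i\leq m$, defined by
\[
D_ig:=\det\frac{\p(g_1,\ldots,g_c,g)}{\p(x_1,\ldots,x_c,x_i)},
\]
are tangent to $S$ and span its tangent spaces. They preserve $\cA$, and they preserve $\fp$ because $c$ is maximal.

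Let $b\in Y\cap S$, and let $S_b$ be the component of $S$ containing $b$. If $g\in\fp$, then $g$ and all its iterated derivatives by the $D_i$ vanish at $b$. So $g|_S$ is flat at $b$, and $g$ vanishes on $S_b$. Thus $\fp\subset\fp(S_b)$.

By (R3), there are only finitely many components $S_b$. For each of them with $\fp(S_b)\neq\fp$, choose an element of $\fp(S_b)\setminus\fp$. Let $h$ be the product of these elements and $\Delta$. Then $h\notin\fp$. If $b\in Y$ and $h(b)\neq0$, then $b\in S$ and $\fp=\fp(S_b)$. By quasianalyticity, $\fp(S_b)$ is the inverse image of the ideal generated by the Taylor series of $g_1,\ldots,g_c$ at $b$. This ideal is prime, since $\Delta(b)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
(1)\, We show by Noetherian induction that $Z\cap Y$ is constructible in the $\cA$-topology, for every closed $Y\subset K$. We can assume that $Y$ is irreducible. Let $\fp=\fp(Y)$.

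If $\vp_\fp$ is regular, then $Z\cap Y$ lies in a proper closed subset of $Y$, by Proposition \ref{prop:generic}(1). If $\vp_\fp$ is not regular, then $Z$ contains the nonempty open subset $Y\cap\{h\neq0\}$ of $Y$, by Lemma \ref{lem:lift} and Proposition \ref{prop:generic}(2). In either case, the inductive hypothesis applies to the remaining closed subset. Taking $Y=K$, we get (1).

\smallskip\noindent
(3)\, Suppose that $\vp$ is regular at $a=\ga(t_0)$. Let $\fp:=\{g\in\cA: g\circ\ga=0\}$. By quasianalyticity, $\fp$ is the inverse image of the prime ideal $I(\hat\ga_{t_0})$ by the Taylor homomorphism at $a$. Both parts of Proposition \ref{prop:generic} apply, and give $f\notin\fp$ such that $f\circ\ga$ vanishes on $\ga^{-1}(Z)$. The zeros of $f\circ\ga$ have finite order, so they are isolated.

\smallskip\noindent
(2)\, Let $a\in U$ lie in the closure of $Z$. By (1) and curve selection, there is a $\cQ$-arc with $\ga(0)=a$ and $\ga(t)\in Z$ for small $t>0$. Then $a\in Z$, by (3). Finally, the Jacobian matrix has rank $r$ on a dense open set, and $\vp$ is regular there by the constant rank theorem.
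\end{proof}

\section{Formally Nash points}\label{sec:nash}

\begin{proof}[Proof of Theorem \ref{thm:nash}]
Write $X=\vp(N)$, where $N$ is a compact $\cQ$-manifold. We can assume that $\vp$ has generic rank $r$ on every component of $N$. Indeed, the components of smaller rank have nowhere dense images in $X$, and the image of the others is closed. Let $Z\subset N$ be the set of non-regular points. By Theorem \ref{thm:reg}, it is compact.

\begin{lemma}\label{lem:image}
The set of points at which $X$ is not formally Nash is $\vp(Z)$.
\end{lemma}

\begin{proof}
Let $b\in X$. As in the analytic case \cite{BM98}, we have
\begin{equation}\label{eq:ideal}
\cR_b(X)=\bigcap_{a\in\vp^{-1}(b)}I(\hvp_a).
\end{equation}
To see this, let $g$ be a $\cC^\infty$ function. If $g(y)=O(|y-b|^k)$ on $X$ for all $k$, then $g\circ\vp$ is flat on $\vp^{-1}(b)$. Conversely, if $g\circ\vp$ is flat on $\vp^{-1}(b)$, then it is $O(\dist(x,\vp^{-1}(b))^k)$ for all $k$. By (R2), it is then $O(|\vp(x)-b|^k)$ for all $k$. This proves \eqref{eq:ideal}, since every formal series is a Taylor series.

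By \cite[Prop.\,4.6]{BBB}, for any formal series $H$, the set of $a\in\vp^{-1}(b)$ such that $H\circ\hvp_a=0$ is open and closed in $\vp^{-1}(b)$. Apply this to a finite set of generators of $I(\hvp_a)$. We find that $I(\hvp_{a'})\supset I(\hvp_a)$, for all $a'$ near $a$ in the fibre. The fibre is compact, so \eqref{eq:ideal} reduces to a finite intersection. Therefore
\[
\dim\IR\llb y-b\rrb/\cR_b(X)=\max_{a\in\vp^{-1}(b)}\rho(\hvp_a),
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:codim}
Suppose that $r\geq1$. Then $Z$ contains no $\cQ$-submanifold of dimension $r-1$ on which $\vp$ is an immersion.
\end{lemma}

\begin{proof}
Suppose that $S$ is such a submanifold. After shrinking $S$, we can choose local $\cQ$-coordinates $(x',w)$ in the source, and local $\cQ$-coordinates in the target, so that
\[
S=\{w=0\},\qquad \vp(x',w)=(x',\psi(x',w)),\qquad \psi(x',0)=0.
\]
Since the generic rank is $r$, some component of $\psi$, say $\psi_1$, is not identically zero. Let $d\geq1$ be the least order of a derivative of $\psi_1$ with respect to $w$ that does not vanish identically on $S$. Move the origin to a point $a\in S$ where such a derivative is nonzero. After a linear change in $w$, the Taylor series of $\psi_1(x',w_1,0,\ldots,0)$ at $a$ is $w_1^d$ times a unit.

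Let $\vp'$ be the restriction of $\hvp_a$ to the $r$ variables $u'=(x',w_1)$. Its components generate an ideal containing $x'$ and $w_1^d$. So $\IR\llb u'\rrb$ is a finite extension of $\IR\llb v\rrb/I(\vp')$, and $\rho(\vp')=r$. By Lemma \ref{lem:restr}, $I(\hvp_a)=I(\vp')$. Thus $\vp$ is regular at $a$, a contradiction.
\end{proof}

By Theorem \ref{thm:reg} and (R3), $Z$ is a finite union of sets $\pi_i((0,1)^{d_i})$. Since $Z$ is closed, it is also the union of the $\pi_i([0,1]^{d_i})$. A closed cube is a polynomial image of a torus, so $\vp(Z)$ is a compact sub-quasianalytic set. If $r=0$, then $Z$ is empty. If $r\geq1$, Lemma \ref{lem:codim} shows that each $\vp\circ\pi_i$ has rank at most $r-2$ on the open cube. Hence $\dim\vp(Z)\leq r-2$, and $Z$ is empty if $r=1$. The theorem now follows from Lemma \ref{lem:image}.
\end{proof}

\section{Quasianalytic relations}\label{sec:example}

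The proof of Theorem \ref{thm:example} uses two known results about a quasianalytic class $\cQ_M$.

\smallskip\noindent
(a)\, If $G(x,y)$ is a nonzero germ of class $\cQ_M$, then every formal power series solution $y=H(x)$ of $G(x,y)=0$ through the base point is the Taylor series of a $\cC^\infty$ solution \cite[Thm.\,1.1]{BBB}.

\smallskip\noindent
(b)\, If $g$ is of class $\cQ_M$ near $[0,\ep]$, and $g^{(j)}(0)>0$ for all $j\geq0$, then $g^{(j)}>0$ on $[0,\ep]$ for all $j$ (Bang \cite{Bang}; see also \cite{NSV}). In particular, by Taylor's formula, the Taylor series of $g$ at $0$ converges at $\ep$.

\smallskip
The use of (b) to prevent the extension of a function across an endpoint is due to Nazarov, Sodin and Volberg \cite{NSV}.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $(s_k)_{k\geq1}$ be a dense sequence in $E$ that takes each of its values infinitely often. Since $M_j^{1/j}\to\infty$, the numbers $\mu_k:=\inf_{j\geq 0}M_jk^{-j}$ lie in $(0,1]$. Set $c_k:=2^{-k}k^{-2}\mu_k$, and define
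\[
f(x,s):=\sum_{k\geq1}\frac{c_k}{x+k^{-2}+(s-s_k)^2},\qquad x\geq0 .
\]
On a compact set, any given derivative of the $k$th term is at most $2^{-k}$ times a polynomial in $k$. So $f$ is $\cC^\infty$ on the closed half-plane. Let $X$ be its graph over $[0,1]\times[-2,2]$. Then $X$ has pure dimension $2$.

We check that $f(t^2,s)$ is of class $\cQ_M$. For complex $t,s$ with imaginary parts at most $1/(2k)$ in absolute value, the real part of $t^2+k^{-2}+(s-s_k)^2$ is at least $k^{-2}/2$. Cauchy's inequalities give
\[
\big|\p^\al\big(f(t^2,s)\big)\big|\ \leq\ \sum_k 2^{1-k}\mu_k\,\al!\,(2k)^{|\al|}\ \leq\ 2^{|\al|+1}\al!\,M_{|\al|}
\]
on $\IR^2$. So $X$ is the image of a rectangle, and hence of a torus, by a $\cQ_M$-mapping. It is formally Nash at every point $b$, because $\cR_b(X)$ contains the Taylor series of $y-f(x,s)$.

Consider a point of the half-plane outside $\{0\}\times E$. The denominators are bounded away from zero in a complex neighbourhood of this point, uniformly in $k$, so $f$ extends analytically there. Hence $X$ is Nash and semi-quasianalytic at the corresponding point.

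It remains to treat the points over $\{0\}\times E$. The set $X$ has empty interior. So, if it is Nash or semi-quasianalytic at $b$, then some nonzero germ $G(x,s,y)$ of class $\cQ_M$ at $b$ vanishes on $X$. The existence of such a germ is an open condition on $b$. It is therefore enough to exclude it at $b=(0,\sigma,f(0,\sigma))$, where $\sigma$ is one of the $s_k$.

Suppose that $G$ exists. Divide it by the highest possible power of $s-\sigma$. The quotient still vanishes on $X$, by continuity. So we can assume that $G_0(x,y):=G(x,\sigma,y)$ is not zero. The Taylor series $H(x)$ of $f(x,\sigma)$ at $0$ is a formal solution of $G_0=0$. Explicitly,
\[
H(-x)=\sum_{j\geq0}m_jx^j,\qquad m_j=\sum_k c_k\,a_k^{-j-1},\qquad a_k:=k^{-2}+(\sigma-s_k)^2 .
\]
All $m_j$ are positive. Since $\inf a_k=0$, the series has radius of convergence zero.

By (a), there is a $\cC^\infty$ function $h$ on a neighbourhood of $0$, with Taylor series $H$, such that $G_0(x,h(x))=0$. Apply (R3) to $\{G_0=0,\ x<0\}$. One of the resulting arcs contains a sequence of points $(x_\nu,h(x_\nu))$ with $x_\nu\uparrow0$. After passing to a subsequence, the parameters of these points tend to an endpoint of the arc. Near this endpoint, we can reparametrize the arc as $t\mapsto(-t^q,g(t))$, $t\geq0$, where $q\geq1$ and $g$ is of class $\cQ_M$ near $0$.

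The $\cC^\infty$ function $g(t)-h(-t^q)$ has zeros accumulating at $0$, so it is flat at $0$. Thus the Taylor series of $g$ is $\sum m_jt^{qj}$. By (b), applied to $g(t)+e^t$, this series has a positive radius of convergence. This is a contradiction.
\end{proof}

\begin{remarks}\label{rem:final}
(1)\, Theorem \ref{thm:reg} fails for $\cC^\infty$ mappings, even if all Taylor expansions have the same generic rank. Given an open set $W\subset\IR$, let $\chi$ be a $\cC^\infty$ function that is positive on $W$ and flat on its complement. Then the non-regular locus of
\[
(s,x_1,x_2)\mapsto\big(s,\ x_1,\ x_1x_2,\ \chi(s)\,x_1e^{x_2}\big)
\]
is $\{x_1=0,\ s\in W\}$.

\smallskip\noindent
(2)\, Theorem \ref{thm:reg} concerns only the locus where the formal rank exceeds the generic rank. The level sets of $a\mapsto\rho_a(\vp)$ need not be subanalytic even for an analytic mapping, by an example of Paw{\l}ucki \cite{P89}; see also \cite{BM98}.

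\smallskip\noindent
(3)\, For an analytic mapping, $Z$ is an analytic set \cite{P92}. We do not know whether $Z$ is locally the zero set of a function of class $\cQ$, in every quasianalytic class. Our argument does not give this because Lemma \ref{lem:lift} says nothing about the points of $Y$ at which $h$ vanishes.
\end{remarks}

\end{document}
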